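# An exact form of Arnold's second stability theorem for monotone vorticity profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider steady planar Euler flows $\bar\omega=g(\psi)$ in a bounded, possibly multiply connected domain. The profile $g$ is nondecreasing and may have flat pieces, jumps and a singular part. Under a mild condition at the stagnation and boundary levels, one number $\theta$ determines the energy on the rearrangement class to second order, and $\theta<1$ implies nonlinear stability with Hölder rates. This contains the criteria of Wolansky–Ghil, Wang–Zuo and Wang–Wang–Zuo. We deduce Lyapunov stability at the critical slope in Arnold's theorem, and stability of individual concentrated vortices with an arbitrary bounded profile.

## 1. Introduction

### 1.1 Setting

Let $D\subset\mathbb R^2$ be a smooth bounded domain with outer boundary $\Gamma_0$ and inner boundaries $\Gamma_1,\dots,\Gamma_N$, $N\ge0$. Put
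$$X=\{u\in H^1(D): u|_{\Gamma_0}=0,\ u|_{\Gamma_i}\text{ constant}\},\qquad (u,v)=\int_D\nabla u\cdot\nabla v,\qquad \|u\|^2=(u,u).$$
Fix $1<p<\infty$. For $\phi\in L^p$ define $P\phi\in X$ by $(P\phi,u)=\int\phi u$ for all $u\in X$, and let $\|\phi\|_*=\|P\phi\|\le C\|\phi\|_p$. The flow with vorticity $\omega$ and inner circulations $a\in\mathbb R^N$ has stream function $P\omega+h_a$, where $h_a\in X$ is harmonic and linear in $a$ [18]. Its energy is $E(\omega,a)=\frac12\|P\omega+h_a\|^2$.

We study steady flows with nonconstant vorticity satisfying
$$\bar\omega=g(\psi)\ \text{ a.e.},\qquad \psi=P\bar\omega+h_a,\qquad g:[m,M]\to\mathbb R\ \text{ nondecreasing},\tag{1}$$
where $[m,M]=\psi(\bar D)$. Then $\psi\in C^1(\bar D)$. Let $\mathcal R$ be the set of rearrangements of $\bar\omega$.

An *admissible flow* is a pair $\omega\in C([0,\infty);L^p)$, $b\in\mathbb R^N$ such that the distribution of $\omega(t)$ and the energy $E(\omega(t),b)$ are constant in time. Classical and Yudovich solutions are admissible. Set
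$$\delta=\|\omega(0)-\bar\omega\|_p+|b-a|.$$
*Stability* means that $\sup_t\|\omega(t)-\bar\omega\|_p\to0$ as $\delta\to0$. It is equivalent to $W^{2,p}$ stability of the stream function.

### 1.2 Previous results

Let $u_D$ be the mean of $u$, and let
$$\Lambda=\min_{0\neq u\in X}\frac{\|u\|^2}{\|u-u_D\|_2^2}.$$
The functions $u-u_D$ with $u$ extremal span a space $\mathbf E$. It consists of the solutions of $-\Delta e=\Lambda e$ that are constant, with zero flux, on each boundary component [15].

Arnold [1] proved stability when $g'$ is positive and small. For $g\in C^1$, the best general criteria I know are the following.

1. **Wolansky–Ghil [19], Lin [13].** $D$ is simply connected, $\min g'>0$, and $\|u\|^2-\int g'(\psi)(u-\Pi u)^2$ is positive definite. Here $\Pi$ is the projection onto functions of $\psi$.
2. **Wang–Zuo [18]**, extending Wang [16]. $g'\ge0$ and $\int g'(\psi)u^2\le\|u\|^2$ on $X$.
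3. **Wang–Wang–Zuo [15].** $0\le g'<\Lambda$.

Criteria 2 and 3 come with no rate. Under the endpoint condition $0\le g'\le\Lambda$, it is proved in [15] that smooth flows starting near $\bar\omega$ stay near the set
$$\mathcal M=(\bar\omega+\mathbf E)\cap\mathcal R.\tag{2}$$
The structure of $\mathcal M$ is posed there as a problem, and orbital stability is obtained in the disk.

For concentrated vortices, stability of the individual steady state is known for patches [6] and power-law profiles [9]. Cao–Wang–Wang [8] prove it for every energy-maximizing patch in a smooth convex domain. For general profiles, Wang [17] proves stability of a *set* of maximizers, and Cao–Wang [7] prove that a nearly radial concentrated vortex near a strict local minimum of the Robin function keeps its shape and location.

### 1.3 New results

Let $\Sigma=\psi(\{\nabla\psi=0\}\cup\partial D)$. This compact set contains $m$ and $M$. For $s\in[m,M]\setminus\Sigma$, let $\mu_s=\mathcal H^1/|\nabla\psi|$ on $\{\psi=s\}$, and let $\langle u\rangle_s$ be the $\mu_s$-average of $u$. With $dg$ the Stieltjes measure of $g$ on $(m,M)$, define
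$$q_s(u)=\int(u-\langle u\rangle_s)^2d\mu_s,\qquad Q(u)=\int q_s(u)\,dg(s),\qquad \theta=\sup_{0\ne u\in X}\frac{Q(u)}{\|u\|^2}.$$

To control the levels near $\Sigma$, let $k(s)\in[0,\infty]$ be the least constant such that
$$\inf_{c\in\mathbb R}\int_D\big(|u-c|+\tau-|\psi-s|\big)_+dx\le k(s)\big(\|u\|^2+\tau^2\big)\qquad(u\in X,\ \tau\ge0).$$
The function $k$ is lower semicontinuous. We assume:

> **(H)** $dg(\Sigma)=0$ and $|\psi^{-1}(\Sigma)|=0$. There is a Borel set $L$ such that $dg\le C\,ds$ on $L$ and $\int_{L^c}k\,dg<\infty$.

By Lemma 2, **(H) holds whenever $g$ is Lipschitz in a neighbourhood of $\Sigma$**, however rough $g$ is elsewhere. It is therefore automatic in criteria 1–3.

**Theorem A.** Assume (1) and (H). Then $0<\theta<\infty$, the supremum defining $\theta$ is attained, and the following hold.

(i) As $w\to\bar\omega$ in $L^1$ with $w\in\mathcal R\setminus\{\bar\omega\}$,
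$$\liminf\frac{E(\bar\omega,a)-E(w,a)}{\frac12\|w-\bar\omega\|_*^2}=\frac1\theta-1.$$

(ii) If $\theta<1$, there are $C,\delta_0>0$ such that every admissible flow with $\delta\le\delta_0$ satisfies, for all $t\ge0$,
$$\|\mathbf v(t)-\bar{\mathbf v}\|_2+\|\omega(t)-\bar\omega\|_1\le C\delta^{1/2},\qquad \|\omega(t)-\bar\omega\|_p\le C\delta^{\gamma}.$$
Here $\mathbf v,\bar{\mathbf v}$ are the velocities and $\gamma=1/(2p)$. If $g$ is Lipschitz, one may take $\gamma=1/\max(2,p)$. If $g$ is bi-Lipschitz and $p=2$, one may take $\gamma=1$.

Thus $\theta<1$ is necessary and sufficient for $\bar\omega$ to be a local energy maximizer with quadratic growth. If $\theta>1$, it is not a local maximizer at all. Criterion 1 is the condition $\theta<1$ in the special case $N=0$, $g\in C^1$, $\min g'>0$.

**Theorem B.** Assume (1).

(a) If (H) holds and $\iint u^2\,d\mu_s\,dg(s)\le\|u\|^2$ on $X$, then $\theta<1$.

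(b) If $g$ is Lipschitz with $g'\le\Lambda$, and $g$ is not affine with slope $\Lambda$, then $\theta<1$.

(c) If $g$ is affine with slope $\Lambda$, the flow is stable under smooth perturbations provided that either $\dim\mathbf E=1$, or $D$ is simply connected and $\Lambda<\lambda_3$. Here $\lambda_j$ are the Dirichlet eigenvalues, counted with multiplicity.

For Lipschitz $g$, the double integral in (a) equals $\int g'(\psi)u^2dx$. So (a) gives the theorem of [18] with rates and for nonsmooth profiles.

We have $\Lambda\le\lambda_2$, because the span of the first two Dirichlet eigenfunctions contains a function of mean zero. Hence, **in a simply connected domain with simple $\lambda_2$, every flow with $0\le g'\le\Lambda$ is stable.** In the disk this conclusion is false [15].

For the last result, write the kernel of $P$ as $\Phi(x-x')-H(x,x')$, where $\Phi=-\frac1{2\pi}\log|\cdot|$ and $H$ is symmetric and harmonic in each variable. The Kirchhoff–Routh function is $\mathcal W(x)=h_a(x)-\frac12H(x,x)$. Let $\Omega\ge0$ be any bounded, compactly supported, radially nonincreasing function on $\mathbb R^2$ with $\int\Omega=1$.

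**Theorem C.** Fix $a$ and let $\varepsilon_n\to0$. Let $\bar\omega_n$ be flows of the form (1) that are rearrangements of $\varepsilon_n^{-2}\Omega(\cdot/\varepsilon_n)$. Suppose their supports have diameter $O(\varepsilon_n)$ and converge to $x_0\in D$. Then (H) holds for large $n$, and
$$\theta_n=1+\frac{2\lambda_{\max}(\nabla^2\mathcal W(x_0))}{\|\Omega\|_2^2}\,\varepsilon_n^2+o(\varepsilon_n^2).$$
In particular, if $\nabla^2\mathcal W(x_0)$ is negative definite, Theorem A(ii) applies to $\bar\omega_n$ for all large $n$.

**Corollary D.** Let $D$ be convex. For all small $\varepsilon$, every maximizer of the energy among the rearrangements of $\varepsilon^{-2}\Omega(\cdot/\varepsilon)$ in $D$ is individually stable, with the rates of Theorem A.

These vortices satisfy none of criteria 1–3, as noted after the proof of Theorem C. I do not claim that the Hölder exponents are optimal, or that $\theta>1$ implies dynamical instability.

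**Method.** We decompose the vorticity into its superlevel sets and give each its own Lagrange multiplier. This is a layer-by-layer form of the supporting functional method [19], and the level averages are those of [13]. For a single layer, related second-order estimates occur in bang-bang optimal control [10]. The key step is a two-point inequality, Proposition 4. It replaces the compactness and "follower" arguments of Burton [3].

## 2. One level set

Define
$$j(y,z)=(y+z)_+-y_+-z\mathbf 1_{y>0}.$$
This function is convex in $z$ and positively homogeneous of degree one. Moreover,
$$0\le j(y,z)\le(|z|-|y|)_+\le\min\Big\{\frac{z^2}{4|y|},\frac{|z|^3}{y^2}\Big\},\qquad\int_{\mathbb R}j(y,z)\,dy=\frac{z^2}2.\tag{3}$$
If $\alpha\in\{0,1\}$ and $\chi=\alpha-\mathbf 1_{y>0}$, then
$$\chi z\le|\chi||y|+j(y,z),\quad\text{with equality if }\alpha\,(y+z)=(y+z)_+.\tag{4}$$

**Lemma 1.** Let $S\subset[m,M]\setminus\Sigma$ be compact, let $s\in S$, and let $t_n\downarrow0$.

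(a) For $v\in H^1(D)$, $\ \int v^2d\mu_s+\int_D(|v|-|\psi-s|)_+\le C_S\|v\|_{H^1}^2$.

(b) If $v_n\rightharpoonup v$ in $H^1(D)$, then $\limsup t_n^{-2}\int_Dj(\psi-s,t_nv_n)\le\frac12\int v^2d\mu_s$.

(c) If $v_n\to v$ in $C(\bar D)$, then $t_n^{-2}\int_Dj(\psi-s,t_nv_n)\to\frac12\int v^2d\mu_s$.

*Proof.* Choose a smooth vector field transversal to the level curves near $\psi^{-1}(S)$. Its integral curves give $C^1$ coordinates $(\zeta,y)\in\{\psi=s\}\times(-\sigma_0,\sigma_0)$ on the tube $|\psi-s|<\sigma_0$, with $y=\psi-s$. In these coordinates $dx=J\,d\mu_s(\zeta)\,dy$, where $J$ is continuous and $J(\zeta,0)=1$. All bounds are uniform in $s\in S$, including the usual trace bound.

Let $v^0(\zeta,y)=v(\zeta,0)$. Since $|v-v^0|^2\le|y|\int|\partial_yv|^2dy$, for $\sigma\le\sigma_0$ we have
$$\int_{|y|<\sigma}\frac{|v-v^0|^2}{|y|}\,dx\le C\sigma\|\nabla v\|_2^2.\tag{5}$$

(a) Outside the tube the integrand is at most $v^2/(4\sigma_0)$. Inside, it is at most
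$$(|v^0|-|y|/2)_++\frac{|v-v^0|^2}{2|y|}.$$
The first term has $y$-integral at most $2|v^0|^2$. The second is controlled by (5).

(b) By (3) and $H^1\subset L^3$, the region $|\psi-s|\ge\sigma$ contributes $O(t_n^3)$ to the integral. For $0<\eta<1$, convexity gives
$$j(y,t_nv_n)\le(1-\eta)\,j\Big(y,\frac{t_nv_n^0}{1-\eta}\Big)+\frac{t_n^2|v_n-v_n^0|^2}{4\eta|y|}.$$
By (3), (5) and compactness of the trace, the upper limit is at most
$$\frac{\sup_{|y|<\sigma}J}{2(1-\eta)}\int v^2d\mu_s+\frac{C\sigma}\eta.$$
Let $\sigma\to0$ and then $\eta\to0$.

(c) The integrand vanishes unless $|y|\le Ct_n$. Substitute $y=t_ny'$ and use dominated convergence and (3). ∎

**Lemma 2.** If $g$ is Lipschitz in a relatively open neighbourhood $L$ of $\Sigma$, then (H) holds.

*Proof.* Lemma 1(a) with $v=|u|+\tau$ shows that $k$ is bounded on $L^c$.

Near each interior critical point, $\psi$ is $W^{3,r}$ for all $r<\infty$, hence $C^2$. Sard's theorem gives $|\Sigma|=0$, so $dg(\Sigma)=0$.

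Near such a point we also have $|\Delta\partial_i\psi|\le C|\partial_i\psi|$. A solution of this inequality in a disk that vanishes on a set of positive measure vanishes identically (see [11]). If the critical set had positive measure, its interior would thus be nonempty and relatively closed in $D$, and $\psi$ would be constant. So the critical set is null. The coarea formula now gives $|\psi^{-1}(\Sigma)|=0$. ∎

## 3. A two-point inequality

Assume (H). Then every level set of $\psi$ is null. Put $I=(g(m+),g(M-))$ and
$$f(\ell)=\sup\big(\{m\}\cup\{s\in(m,M):g(s)\le\ell\}\big),\qquad F(r)=\int_0^rf(\ell)\,d\ell.$$
For each $\ell$, the sets $\{\bar\omega>\ell\}$ and $\{\psi>f(\ell)\}$ agree up to a null set. The map $f$ pushes Lebesgue measure on $I$ forward to $dg$.

For $w\in L^1$ let $\chi_\ell=\mathbf 1_{w>\ell}-\mathbf 1_{\bar\omega>\ell}$, so that $w-\bar\omega=\int\chi_\ell\,d\ell$. Define the relative Casimir
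$$\mathcal C(w)=\int_D\big[F(w)-F(\bar\omega)-\psi(w-\bar\omega)\big]dx=\int_{\mathbb R}\int_D|\chi_\ell|\,|\psi-f(\ell)|\,dx\,d\ell.\tag{6}$$
It is continuous on $L^1$, and
$$0\le\mathcal C(w)\le(M-m)\|w-\bar\omega\|_1.\tag{7}$$
Let $\mathcal K$ be the set of measurable functions with values in $\bar I$. For $w\in\mathcal K$, only $\ell\in I$ contributes to (6).

**Lemma 3.** The form $Q$ is bounded and weakly sequentially continuous on $X$. The number $\theta$ is positive, finite and attained. Moreover,
$$\|w-\bar\omega\|_1^2\le C\,\mathcal C(w)\qquad(w\in\mathcal K).\tag{8}$$

*Proof.* Let $u\in X$ be smooth on $\bar D$. By (3) and the definition of $k$, there are constants $|c_t|\le\|u\|_\infty$ with
$$\int_Dj(\psi-s,t(u-c_t))\le k(s)t^2\|u\|^2.$$
Lemma 1(c) gives $q_s(u)\le2k(s)\|u\|^2$, and this extends to $X$ by density. The coarea formula gives $\int_Lq_s(u)\,dg\le C\|u\|_2^2$. Hence $Q$ is bounded.

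If $u_n\rightharpoonup0$, then $\|u_n\|_2\to0$ and $q_s(u_n)\to0$ for each $s\notin\Sigma$. Dominated convergence gives $Q(u_n)\to0$, so $Q$ is weakly continuous and $\theta$ is attained. It is positive because $dg$ charges some compact set of regular levels, and we may take $u=x_1$ near the corresponding curves.

For (8), integrate the inequality
$$\tau|\chi_\ell|\le|\chi_\ell||\psi-f(\ell)|+(\tau-|\psi-f(\ell)|)_+$$
over $D\times I$. Use Fubini's theorem on $L$ and the definition of $k$ with $u=0$ on $L^c$. This yields $\tau\|w-\bar\omega\|_1\le\mathcal C(w)+C\tau^2$. Optimize in $\tau$. ∎

**Proposition 4.** For every $\kappa>\sqrt\theta$ there is $\beta>0$ with the following property. If $w_1,w_2\in\mathcal K$ are rearrangements of each other and $d_i:=\sqrt{2\mathcal C(w_i)}\le\beta$, then
$$\|w_1-w_2\|_*\le\kappa\,(d_1+d_2).$$

The functions $w_i$ need not belong to $\mathcal R$.

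*Proof.* Fix $\eta>0$. Let $U=\{s:\operatorname{dist}(s,\Sigma)<\sigma\}$ and $S=[m,M]\setminus U$. We claim that $\sigma$ and then $t_0$ can be chosen so that, whenever $\|u\|=1$ and $0<t\le t_0$,
$$\int_U\Big[\inf_c\int_D(|tu-c|-|\psi-s|)_+dx\Big]dg(s)\le\eta t^2,\tag{9}$$
$$\int_S\int_Dj\big(\psi-s,\,t(u-\langle u\rangle_s)\big)\,dx\,dg(s)\le\tfrac12(\theta+\eta)t^2.\tag{10}$$

In (9), the set $U\setminus L$ contributes at most $t^2\int_{U\setminus L}k\,dg$. This integral tends to $0$ with $\sigma$, by (H). On $U\cap L$ take $c=0$ and integrate first in $s$. The result is at most
$$Ct^2\int_Au^2\le Ct^2|A|^{1/2},\qquad A=\{\operatorname{dist}(\psi,\Sigma)<2\sigma\}\cup\{t|u|>\sigma\}.$$
By (H) and Chebyshev's inequality, $|A|$ is small if $\sigma$ and then $t_0$ are small. This proves (9).

Now fix $\sigma$. Suppose (10) fails along $t_n\to0$ and $u_n\rightharpoonup u$. By Lemma 1(a), the inner integrals divided by $t_n^2$ are bounded uniformly on $S$. By Lemma 1(b) and the reverse Fatou lemma, the left side divided by $t_n^2$ has upper limit at most $\frac12Q(u)\le\frac12\theta$. This is a contradiction.

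Let $\|u\|=1$, and let $\chi^i_\ell$ correspond to $w_i$. Equimeasurability gives $\int_D(\chi^1_\ell-\chi^2_\ell)=0$. So in
$$\int_D(w_1-w_2)u=\int_I\int_D(\chi^1_\ell-\chi^2_\ell)\,u\,dx\,d\ell$$
we may subtract from $u$ any constant depending on $\ell$. Write the right side as $J_1-J_2+J_0$, where
$$J_i=\int_{f^{-1}(S)}\int_D\chi^i_\ell\,\big(u-\langle u\rangle_{f(\ell)}\big)\,dx\,d\ell\qquad(i=1,2)$$
and $J_0$ is the contribution of $f^{-1}(U)$.

Apply (4) and (10) to $\pm u$. For $J_0$, use $|\chi||z|\le|\chi||y|+(|z|-|y|)_+$ together with (9). For $0<t\le t_0$ this gives
$$t|J_i|\le\tfrac12d_i^2+\tfrac12(\theta+\eta)t^2,\qquad t|J_0|\le\tfrac12(d_1^2+d_2^2)+2\eta t^2.$$
If $\beta$ is small, each of the three inequalities can be optimized within $(0,t_0]$, letting $t\to0$ when the constant term vanishes. We obtain
$$\|w_1-w_2\|_*\le\big(\sqrt{\theta+\eta}+2\sqrt\eta\big)(d_1+d_2).$$
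Choose $\eta$ small. ∎

## 4. Proof of Theorem A

**(i)** For $w\in\mathcal R$, (6) gives
$$E(\bar\omega,a)-E(w,a)=\mathcal C(w)-\tfrac12\|w-\bar\omega\|_*^2.$$
Proposition 4 with $w_2=\bar\omega$ shows that the lower limit is at least $1/\theta-1$.

For the converse, suppose that $\|w-\bar\omega\|_*\le\kappa\sqrt{2\mathcal C(w)}$ for all $w\in\mathcal R$ near $\bar\omega$. We must show that $\theta\le\kappa^2$.

Fix $u\in X$ smooth on $\bar D$, and let a star denote decreasing rearrangement. There is a measure-preserving map $\mathsf T:D\to(0,|D|)$ with $\psi+tu=(\psi+tu)^*\circ\mathsf T$. Put $w_t=\bar\omega^*\circ\mathsf T\in\mathcal R$. Since $|(\psi+tu)^*-\psi^*|\le t\|u\|_\infty$, for $\ell\in I$ we have, up to null sets,
$$\{\psi+t(u-c_{\ell,t})>f(\ell)\}\subset\{w_t>\ell\}\subset\{\psi+t(u-c_{\ell,t})\ge f(\ell)\}$$
with $|c_{\ell,t}|\le\|u\|_\infty$. The equality case of (4), together with $\int_D\chi_\ell=0$, gives
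$$t\int_D(w_t-\bar\omega)u-\mathcal C(w_t)=\int_I\int_Dj\big(\psi-f(\ell),\,t(u-c_{\ell,t})\big)\,dx\,d\ell\ \ge0.$$
In particular $\mathcal C(w_t)=O(t)$, so $w_t\to\bar\omega$ in $L^1$ by (8). For small $t$, the left side is therefore at most
$$t\kappa\|u\|\sqrt{2\mathcal C(w_t)}-\mathcal C(w_t)\le\tfrac12\kappa^2t^2\|u\|^2.$$
By Lemma 1(c) and Fatou's lemma, the right side divided by $t^2$ has lower limit at least $\frac12Q(u)$. Thus $Q(u)\le\kappa^2\|u\|^2$, and $\theta\le\kappa^2$ by density.

**(ii)** Fix $\kappa\in(\sqrt\theta,1)$ and the corresponding $\beta$. Put $\phi=\omega(t)-\bar\omega$ and
$$d(t)=\sqrt{2\mathcal C(\omega(t))},\qquad e(t)=\|\mathbf v(t)-\bar{\mathbf v}\|_2=\|P\phi+h_{b-a}\|.$$
Expanding the energy gives
$$2E(\omega(t),b)=\|\psi\|^2+2(\psi,h_{b-a})+2\int\psi\phi+e(t)^2.$$
By (6), $\mathcal C(\omega(t))+\int\psi\phi$ is constant. Hence $d^2-e^2$ is constant, and
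$$d(t)\le d(0)+e(t).\tag{11}$$

Let $w(t)\in\mathcal K$ be the truncation of $\omega(t)$ to $\bar I$. The functions $w(t)$ are rearrangements of each other, and $\mathcal C(w(t))\le\mathcal C(\omega(t))$ by (6). Also
$$\|\omega(t)-w(t)\|_p=\|\omega(0)-w(0)\|_p\le\delta.$$
As long as $d(0),d(t)\le\beta$, Proposition 4 gives
$$e(t)\le e(0)+\|\omega(t)-\omega(0)\|_*\le C\delta+\kappa\,(d(t)+d(0)).$$
With (11) this yields
$$(1-\kappa)\,d(t)\le(1+\kappa)\,d(0)+C\delta.$$
By (7), $d(0)\le C\delta^{1/2}$. Since $d$ is continuous, it never reaches $\beta$ when $\delta$ is small. Using (8), we conclude that for all $t$
$$d(t)+e(t)+\|w(t)-\bar\omega\|_1\le C(d(0)+\delta)\le C\delta^{1/2}.\tag{12}$$
This proves the first estimate. Since $w(t)$ is uniformly bounded, interpolation gives $\gamma=1/(2p)$.

If $g$ is Lipschitz, then $|\ell-\bar\omega|\le C|f(\ell)-\psi|$ for $\ell\in I$. By (6), $\|w(t)-\bar\omega\|_2\le Cd(t)$, which gives $\gamma=1/\max(2,p)$.

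If $g$ is bi-Lipschitz, then also $|f(\ell)-\psi|\le C|\ell-\bar\omega|$ for all real $\ell$. For $p=2$ this gives $d(0)\le C\delta$, and (12) yields $\gamma=1$. ∎

## 5. Proof of Theorem B

For (a) and (b), suppose that $\theta\ge1$ and let $u\ne0$ attain $\theta$.

**(a)** We have
$$\|u\|^2\le Q(u)=\iint u^2d\mu_s\,dg-\int\langle u\rangle_s^2\,\mu_s(D)\,dg\le\|u\|^2.$$
So $\langle u\rangle_s=0$ for $dg$-a.e. $s$, and $u$ is a null vector of the nonnegative form $\|u\|^2-\iint u^2d\mu_s\,dg$.

This form splits over $u_+,u_-\in X$, so both are null vectors. Hence
$$(u_\pm,\varphi)=\iint u_\pm\varphi\,d\mu_s\,dg\ge0\qquad(0\le\varphi\in C_c^\infty(D)).$$
By the strong maximum principle for weak supersolutions, one of $u_\pm$ vanishes. Thus $u$ has one sign and zero level averages. Its trace therefore vanishes on $dg$-a.e. level, so $Q(u)=0$. This is a contradiction.

**(b)** Put $e=u-u_D$. By Lemma 2 and the coarea formula,
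$$\|u\|^2\le Q(u)\le\int g'(s)\int e^2d\mu_s\,ds\le\Lambda\|e\|_2^2\le\|u\|^2.\tag{13}$$
So $e\in\mathbf E\setminus\{0\}$. Being real-analytic, $e$ is nonzero a.e., and so $\int e^2d\mu_s>0$ for a.e. $s$. Equality in (13) then forces $g'=\Lambda$ a.e., which was excluded.

**(c)** By the theorem of [15] quoted at (2), and continuity in time, it suffices to show that $\mathcal M$ is finite. This set lies on a sphere in $L^2$. If $\dim\mathbf E=1$, it has at most two points.

Now let $D$ be simply connected, with $\Lambda<\lambda_3$ and $\dim\mathbf E\ge2$. The subspace $\mathbf E\cap H_0^1$ has codimension at most one in $\mathbf E$. It has dimension at most one, because Dirichlet eigenvalues below $\lambda_3$ are simple. So $\dim\mathbf E=2$, and some $e_1\in\mathbf E$ equals $1$ on $\partial D$.

The function $\bar\omega$ is constant on $\partial D$ and solves $-\Delta\bar\omega=\Lambda\bar\omega$. Green's identity gives
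$$0=\int_D(e_1\Delta\bar\omega-\bar\omega\Delta e_1)=\int_{\partial D}\partial_n\bar\omega=-\Lambda\int_D\bar\omega.$$
Hence $\bar\omega\in\mathbf E$. Choose $e_2\in\mathbf E$ orthogonal to $\bar\omega$ in $L^2$ and of the same norm. Put $Z=\bar\omega+ie_2$. Then
$$\mathcal M\subset\{\operatorname{Re}(e^{-i\alpha}Z):0\le\alpha<2\pi\},$$
and $Z$ equals a constant $z_0\ne0$ on $\partial D$.

Suppose $\mathcal M$ is infinite. Each trigonometric polynomial $\alpha\mapsto\int(\operatorname{Re}e^{-i\alpha}Z)^n$ then takes one value infinitely often, so it is constant. Thus $\int Z^r\bar Z^{r'}=0$ for all nonnegative integers $r\ne r'$. It follows that the image $\nu$ of Lebesgue measure under $Z$ is rotation invariant.

Since $Z$ is Lipschitz and equals $z_0$ on $\partial D$, we have $\nu(B_\sigma(z_0))\ge c\sigma$ for small $\sigma$. There are at least $c/\sigma$ disjoint rotated copies of this disk. Letting $\sigma\to0$, we find that $|Z|=|z_0|$ on a set of positive measure. By analyticity this holds throughout $D$.

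Write $Z=z_0e^{i\varphi}$. The equation $-\Delta Z=\Lambda Z$ gives $\Delta\varphi=0$ and $|\nabla\varphi|^2=\Lambda$. Hence $0=\Delta|\nabla\varphi|^2=2|\nabla^2\varphi|^2$. So $\varphi$ is a nonconstant affine function that is constant on $\partial D$, which is impossible. ∎

**Remark.** The condition $\theta<1$ in Theorem A(ii) cannot be relaxed to $\theta\le1$. In the unit disk, the flow $\psi=J_1(j_{1,1}r)\cos\vartheta$ has $g'=\Lambda$ and is unstable [15]. The last three inequalities in (13) give $\theta\le1$. The function $u=\partial_\vartheta\psi$ has zero level averages by symmetry, so $\theta=1$.

## 6. Concentrated vortices

### Proof of Theorem C

Rescaling $\Omega$ and $\varepsilon_n$ by a fixed factor does not change the formula, so we may assume the supports have diameter at most $\varepsilon_n$.

Let $x_n$ be a maximum point of $\psi_n$. Since $\Delta\psi_n=0$ a.e. on $\{\psi_n=\max\psi_n\}$, the profile is positive at some smaller value. Hence $x_n$ lies in the support of $\bar\omega_n$. In the variable $y=(x-x_n)/\varepsilon_n$, put
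$$\Omega_n=\varepsilon_n^2\bar\omega_n,\qquad\Psi_n=\psi_n+\text{const}=\Phi*\Omega_n+r_n,\qquad r_n(0)=0.$$
The functions $r_n$ are harmonic and uniformly bounded, and they tend to $0$ locally uniformly. We have $\operatorname{supp}\Omega_n\subset\bar B_1$ and $\Omega_n=G_n(\Psi_n)$, with $G_n:\mathbb R\to[0,\Omega_*]$ nondecreasing and $\Omega_*=\|\Omega\|_\infty$.

This change of variables preserves $\|u\|$, the form $Q_n$ and condition (H). We extend elements of $X$ to $\mathbb R^2$ by their boundary constants.

**Step 1: the limit is radial.** Along a subsequence, $\Omega_n\rightharpoonup\tilde\Omega$ weakly-\*, $\Psi_n\to\Psi=\Phi*\tilde\Omega$ in $C^1_{\rm loc}$, and $G_n\to G$ pointwise by Helly's theorem. Then $\liminf\Omega_n$, $\limsup\Omega_n$ and $\tilde\Omega$ all lie between $G(\Psi-)$ and $G(\Psi+)$ a.e.

We use moving planes. Let $y^\lambda$ be the reflection of $y$ in $\{y_1=\lambda\}$. In the half-plane $\{y_1>\lambda\}$, the function $\Psi(y^\lambda)-\Psi(y)$ is the Green potential of $\tilde\Omega(y^\lambda)-\tilde\Omega(y)$. Let $\lambda_0$ be the least number such that this source is nonnegative for all $\lambda\ge\lambda_0$.

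Suppose the source is nonzero at $\lambda_0$. Then its potential is positive, and $\partial_1\Psi<0$ on the line by Hopf's lemma. Since $\Psi\in C^1$, we get $\Psi(y^\lambda)>\Psi(y)$ on $\bar B_1\cap\{y_1>\lambda\}$ for all $\lambda$ near $\lambda_0$. Monotonicity of $G$ makes the source nonnegative for these $\lambda$, a contradiction.

This applies in every direction. So $\tilde\Omega$ is radially nonincreasing about its centroid, and $\Psi$ is strictly radially decreasing. The centre is $0$, the maximum point of $\Psi$. The level sets of $\Psi$ are null, so $\Omega_n\to\tilde\Omega$ a.e., and $\tilde\Omega=\Omega$ by equimeasurability. Therefore $\Omega_n\to\Omega$ in $L^2$ and $\Psi_n\to\Psi$ in $C^1_{\rm loc}\cap H^2_{\rm loc}$ along the whole sequence.

**Step 2: the maximum is uniformly nondegenerate.** We show that for some $r_0>0$ and all large $n$,
$$|\nabla\Psi_n(y)+\tfrac12\Omega_*y|\le\tfrac1{10}\Omega_*|y|\qquad(|y|\le r_0).\tag{14}$$

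Fix a small $\eta>0$. By Step 1 and monotonicity of $G_n$, there is $r_0$ such that $\Omega_*-\eta\le G_n(\Psi_n)\le\Omega_*$ on $\bar B_{r_0}$ for large $n$. Newton's theorem gives $|\nabla\Psi+\frac12\Omega_*y|\le\frac12\eta|y|$ there. So (14) holds for $r_0/2\le|y|\le r_0$ and large $n$.

In $B_{r_0}$ write
$$\Psi_n=-\tfrac14\Omega_*|y|^2+\Phi*\big((\Omega_n-\Omega_*)\mathbf 1_{B_{r_0}}\big)+p_n.$$
The $p_n$ are harmonic and converge uniformly to a radial harmonic function, which is constant. The kernel $\nabla\Phi(y-z)-\nabla\Phi(-z)$ has modulus $|y|/(2\pi|z||y-z|)$. Its mean over each circle $|z|=r>|y|$ is zero.

Let $O_n(r)$ be the oscillation of $G_n(\Psi_n)$ on $|z|=r$. Use $\nabla\Psi_n(0)=0$ and split the convolution at $|z|=2|y|$. For $|y|\le r_0/2$ and large $n$ we get
$$|\nabla\Psi_n(y)+\tfrac12\Omega_*y|\le C|y|\Big(\eta+\int_{2|y|}^{r_0}O_n(r)\frac{dr}r\Big),\tag{15}$$
with an absolute constant $C$.

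Suppose (14) holds for $\sigma\le|y|\le r_0$, and let $\sigma\le r\le r_0/2$. The oscillation of $\Psi_n$ on $|y|=r$ is at most $\frac\pi{10}\Omega_*r^2$. Along each ray, $\Psi_n$ drops by at least $\frac35\Omega_*r^2$ between radii $r$ and $2r$. Hence
$$\max_{|y|=2r}\Psi_n<\min_{|y|=r}\Psi_n.$$
With $M_n(r)=G_n(\max_{|y|=r}\Psi_n)$, this gives $O_n(r)\le M_n(r)-M_n(2r)$. Telescoping yields
$$\int_\sigma^{r_0}O_n(r)\frac{dr}r\le2\eta\log2.$$
If $\eta$ is small, (15) extends (14) to $|y|\ge\sigma/2$. Induction proves (14).

Combining (14), Step 1 and the logarithmic decay of $\Phi*\Omega_n$, we have, uniformly for large $n$,
$$-y\cdot\nabla\Psi_n\ge c|y|^2\ \text{ and }\ |\nabla\Psi_n|\le C|y|\ \text{ in }B_2,\qquad\Psi_n\le\min_{\bar B_1}\Psi_n-c\ \text{ outside }B_2.\tag{16}$$

**Step 3: condition (H).** The measure $dG_n$ is carried by the levels $\max_{|y|=1}\Psi_n\le s<\Psi_n(0)$. For such $s$ put $r^2=\Psi_n(0)-s$. By (16), $s\notin\Sigma$, and the level set is a polar graph $|y|=\rho(\vartheta)\le1$ with
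$$\rho\asymp r,\qquad d\mu_s=\frac{\rho\,d\vartheta}{|\partial_\rho\Psi_n|}\asymp d\vartheta,\tag{17}$$
uniformly in $n$ and $s$. Outside $\bar B_1$, $\Psi_n$ is harmonic and nonconstant. So $\Sigma$ is countable and $\Psi_n^{-1}(\Sigma)$ is null.

We take $L=\emptyset$. By Lemma 1(a), it remains to bound $k(s)$ as $r\to0$ for fixed $n$. By (16) there are $K,c>0$ such that $|\Psi_n-s|\ge c|y|^2$ at all points of the rescaled domain with $|y|\ge Kr/2$.

Given $u$ and $\tau$, put
$$A=\|u\|+\tau,\qquad R=\max(Kr,\sqrt A),\qquad v=|u-u_{B_R}|+\tau,$$
where $u_{B_R}$ is the mean over $B_R$. By the Poincaré–Sobolev inequality on dyadic balls, the mean of $v^3$ over $B_{2^iR}$ is at most $C(1+i)^3A^3$. By (3),
$$\int_{|y|>R}(v-|\Psi_n-s|)_+\le C\int_{|y|>R}\frac{v^3}{|y|^4}\le\frac{CA^3}{R^2}\le CA^2.$$

If $R=\sqrt A$, the integral over $B_R$ is at most $\int_{B_R}v\le CR^2A=CA^2$.

If $R=Kr$, consider $r^{-2}(\Psi_n(rz)-s)$ on $B_K$. It has bounded gradient, its radial derivative is at most $-c|z|$, and its zero set lies in $c\le|z|\le K/2$. So the proof of Lemma 1(a), with rays as transversals, applies to $r^{-2}v(rz)$ with constants independent of $r$. Scaling back,
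$$\int_{B_R}(v-|\Psi_n-s|)_+\le C\int_{B_R}\big(|\nabla v|^2+r^{-2}v^2\big)\le CA^2.$$
Thus $k$ is bounded on these levels, and (H) holds.

**Step 4: the limiting form.** By (17) and the scaled trace and Poincaré inequalities, $q_s(u)\le C\int_{B_2}|\nabla u|^2$, uniformly in $n$ and $s$.

Fix $\ell\in(0,\Omega_*)$. The corresponding level curve encloses the area $|\{\Omega>\ell\}|$, so its polar graph converges uniformly to the circle enclosing that area. The density in (17) also converges uniformly. If $u_n\rightharpoonup u$ in $H^1(B_2)$, the traces converge in $L^2(d\vartheta)$. This follows from Cauchy–Schwarz along rays and compactness of the trace on the circle.

Dominated convergence in $\ell$ now gives
$$Q_n(u_n)\to Q_\infty(u):=-\int_{(0,\infty)}\frac r{V(r)}\int_0^{2\pi}|u-u_0(r)|^2\,d\vartheta\,d\Omega(r),\tag{18}$$
where $V=-\Psi'>0$ and $u_0$ is the circular mean. The associated bilinear forms converge as well.

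We analyse $Q_\infty$ by a ground-state substitution; compare [12] for smooth vortices. From $(rV)'=r\Omega$ we get $-(rV')'+V/r=-r\,d\Omega$ as measures. Testing with $\varphi^2/V$ gives
$$\int_0^\infty\Big(\varphi'^2+\frac{\varphi^2}{r^2}\Big)r\,dr+\int\varphi^2\frac rV\,d\Omega=\int_0^\infty V^2\Big(\Big(\frac\varphi V\Big)'\Big)^2r\,dr.$$
This holds for $\varphi\in C_c^\infty(0,\infty)$. By density it holds whenever the first integral is finite, since $|V'/V|\le C/r$ and $r/V$ is bounded on the support of $d\Omega$. Applying it to each nonzero Fourier mode of $u$ yields
$$Q_\infty(u)\le\int_{\mathbb R^2}|\nabla u|^2,\quad\text{with equality only if }u=\xi\cdot\nabla\Psi+\text{const for some }\xi\in\mathbb R^2.\tag{19}$$

**Step 5: the translation modes.** Fix a unit vector $\xi$. The divergence theorem gives
$$\int u\,\partial_\xi\Psi_n\,d\mu_s=-\int_{\Psi_n>s}\partial_\xi u.$$
In particular $\partial_\xi\Psi_n$ has zero level averages, and
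$$Q_n(\partial_\xi\Psi_n,u)=-\int\Omega_n\,\partial_\xi u\qquad(u\in H^1(B_2)).\tag{20}$$
The same identity holds for $Q_\infty$, $\Psi$ and $\Omega$.

Define $z_n\in X$ by $(z_n,u)=-\int\Omega_n\partial_\xi u$ for all $u\in X$. In the original variables, $z_n=\varepsilon_nP\partial_\xi\bar\omega_n$. With $x=x_n+\varepsilon_ny$, the kernel representation gives
$$\partial_\xi\Psi_n(y)-z_n(y)=\varepsilon_n\Big[\partial_\xi h_a(x)-\int\xi\cdot(\nabla_x+\nabla_{x'})H(x,x')\,\bar\omega_n(x')\,dx'\Big].$$
The $x$-gradient of the bracket tends to $\mathsf A\xi$, where $\mathsf A=\nabla^2\mathcal W(x_0)$. Hence
$$\partial_\xi\Psi_n-z_n=\text{const}+\varepsilon_n^2\big(y\cdot\mathsf A\xi+o(1)\big)\quad\text{in }C^1(\bar B_2).\tag{21}$$

Let $u_n\in X$ converge weakly to $\partial_\xi\Psi$ in $H^1(B_2)$ modulo constants. By (18), (20) and (21),
$$Q_n(z_n,u_n)-(z_n,u_n)=-Q_n(\partial_\xi\Psi_n-z_n,u_n)=\varepsilon_n^2\big(\xi\cdot\mathsf A\xi+o(1)\big).$$
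By radial symmetry,
$$(z_n,u_n)\to-\int\Omega\,\partial_\xi^2\Psi=\tfrac12\|\Omega\|_2^2.$$
Therefore
$$\frac{Q_n(z_n,u_n)}{(z_n,u_n)}=1+\frac{2\,\xi\cdot\mathsf A\xi}{\|\Omega\|_2^2}\,\varepsilon_n^2+o(\varepsilon_n^2).\tag{22}$$

Take $u_n=z_n$, with $\xi$ a top eigenvector of $\mathsf A$. This proves the required lower bound for $\theta_n$. In particular $\liminf\theta_n\ge1$.

For the upper bound, let $u_n$ attain $\theta_n$, with $\|u_n\|=1$. Every subsequence has a further subsequence converging weakly in $H^1_{\rm loc}$, modulo constants, to some $u$. By (18),
$$Q_\infty(u)=\lim\theta_n\ge1\ge\int|\nabla u|^2.$$
By (19), $u$ is, up to a constant, a nonzero multiple of $\partial_\xi\Psi$ for some unit vector $\xi$. Apply (22) with this $\xi$ and the corresponding multiple of $u_n$. By the Euler–Lagrange equation for $u_n$, the left side of (22) equals $\theta_n$. This proves the upper bound. ∎

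**Comparison with criteria 1–3.** Suppose the profiles $g_n$ happen to be $C^1$. Each vanishes on an interval, so criterion 1 fails. By (17), $\int g_n'(\psi_n)\,dx\ge c>0$, and the integrand is supported in a disk of radius $O(\varepsilon_n)$. The capacity and the area of that disk tend to zero, so criteria 2 and 3 fail too.

### Proof of Corollary D

Maximizers exist and satisfy (1), by Burton [2] (see also [4]). In a bounded convex planar domain, $H(x,x)$ has positive definite Hessian, by Caffarelli–Friedman [5]. Let $x_0$ be its minimum point. It remains to check the concentration hypothesis of Theorem C, which we do by Turkington's argument [14].

Comparison with the radial rearrangement centred at $x_0$ gives $2E\ge\frac1{2\pi}\log\frac1\varepsilon-C$. Let $s_0\ge0$ be the minimum of $\psi$ on the support of $\bar\omega$, and let $u=(\psi-s_0)_+$. The set $\{u>0\}$ has area $O(\varepsilon^2)$. By the Faber–Krahn inequality,
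$$\|u\|^2=\int\bar\omega u\le\|\bar\omega\|_2\|u\|_2\le C\|u\|.$$
Hence $s_0=2E-\|u\|^2\ge\frac1{2\pi}\log\frac1\varepsilon-C$.

Since $H$ is bounded below, every $x$ in the support satisfies
$$\int\log\frac{\varepsilon}{|x-x'|}\,\bar\omega(x')\,dx'\ge-C.$$
The positive part of the integrand has bounded integral. So the mass outside $B_{R\varepsilon}(x)$ is at most $C/\log R$, which is less than $\frac12$ for a large fixed $R$. Any two such disks must intersect, so the support has diameter at most $2R\varepsilon$.

Finally, the Riesz rearrangement inequality and the same comparison give
$$\iint H(x,x')\,\bar\omega(x)\bar\omega(x')\,dx\,dx'\le H(x_0,x_0)+o(1).$$
Comparison with a supporting half-plane shows that $H(x,x')\to\infty$ when $x$ and $x'$ approach a common boundary point. So the supports converge to $x_0$.

Theorem C therefore applies to every sequence of maximizers with $\varepsilon\to0$. It gives (H) and $\theta<1$ for small $\varepsilon$, and Theorem A(ii) completes the proof. ∎
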